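\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}

\title{A Simple $O(n^{2/3})$-Approximation for\\ Densest $k$-Subhypergraph in $3$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Densest $k$-Subhypergraph problem one seeks $k$ vertices of a hypergraph that contain as many hyperedges as possible. For $3$-uniform hypergraphs on $n$ vertices, Chlamt\'a\v{c}, Dinitz, Konrad, Kortsarz and Rabanca obtained the approximation ratio $O(n^{4(4-\sqrt3)/13+\epsilon})\le O(n^{0.697831+\epsilon})$, using the Densest $k$-Subgraph algorithm of Bhaskara et al.\ as a subroutine.

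We give a short, self-contained proof of their theorem, with the better ratio $O(n^{2/3})$. The algorithm sorts the vertices by degrees and codegrees, cuts the sorted lists into blocks, and completes every pair of blocks greedily. The analysis needs only averaging and the Cauchy--Schwarz inequality. The same method gives an $O(n^{(r-1)/3})$-approximation for every fixed rank $r$.
\end{abstract}

\section{Introduction}

The \emph{Densest $k$-Subgraph} problem (D$k$S) asks for $k$ vertices of a graph that span the most edges. It has two well-known approximation algorithms of very different character: an elementary one with ratio $O(n^{1/3})$, due to Feige, Kortsarz and Peleg~\cite{FKP}, and a much more involved one with ratio $O(n^{1/4+\epsilon})$, due to Bhaskara et al.~\cite{BCCFV}.

The same question for hypergraphs is the \emph{Densest $k$-Subhypergraph} problem (D$k$SH). Chlamt\'a\v{c}, Dinitz, Konrad, Kortsarz and Rabanca~\cite{CDKKR} began its algorithmic study. Their main result (Theorem~1.2 there) is an $O(n^{4(4-\sqrt3)/13+\epsilon})$-approximation for $3$-uniform hypergraphs, for every constant $\epsilon>0$. Their proof calls the algorithm of~\cite{BCCFV} twice. A weighted version handles hyperedges at vertices of high degree, and a version whose guarantee depends on $k$ is applied to pruned vertex neighborhoods. The exponent then comes from an optimization in two parameters, over several ranges. We show that all of these steps can be avoided.

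\subsection{Our Results}

Since $2/3<4(4-\sqrt3)/13$, the following theorem implies the main result of~\cite{CDKKR}.

\begin{theorem}\label{thm:main}
Densest $k$-Subhypergraph has a deterministic polynomial-time $O(n^{2/3})$-approximation algorithm on hypergraphs of rank at most $3$, and in particular on $3$-uniform hypergraphs.
\end{theorem}

The proof uses no outside result. It has no case analysis on $k$ or on the degrees, and the algorithm has no parameter to guess. With one more summation, the argument extends to larger hyperedges.

\begin{theorem}\label{thm:rank}
For every fixed $r\ge2$, Densest $k$-Subhypergraph has a deterministic polynomial-time $O(n^{(r-1)/3})$-approximation algorithm on hypergraphs of rank at most $r$.
\end{theorem}

\subsection{Related Work}

Applebaum~\cite{App} proved polynomial hardness of approximation for D$k$SH under a cryptographic assumption. For rank $r$, Taylor~\cite{Taylor} obtained the ratio $O(n^{(r-1)/2-1/(2r)+\epsilon})$ by an induction that starts from~\cite{BCCFV}. Theorem~\ref{thm:rank} improves this for every $r\ge3$. The paper~\cite{CDKKR} also treats Minimum $p$-Union, the minimization version of D$k$SH, and interval hypergraphs. We do not revisit those results.

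A preprint of Bhangale, Gandhi and Kortsarz~\cite{BGK} states an $\tilde O(n/k)$-approximation for the $3$-uniform case, and deduces from it the ratios $\tilde O(n^{2/3})$ and about $n^{0.618}$. The argument given there has a gap. Each iteration takes a set $U'$ of $k$ vertices of largest degree and deletes only hyperedges with \emph{two} vertices in $U'$. The proof of their Claim~4.6, which bounds the number of iterations, takes the number of deleted hyperedges to be the whole degree sum of $U'$. On a disjoint union of many large sunflowers with one-vertex cores, $U'$ consists of cores and the iteration deletes nothing. We therefore do not regard those ratios as established, and we do not use them.

Several of our ingredients are borrowed. Playing a trivial solution, a greedy solution and a neighborhood-based solution against one another is the scheme of~\cite{FKP}. It was carried over to hypergraphs in~\cite{CDKKR}, where the greedy choice of the last third of the solution and a bound like our inequality~\eqref{eq:degree} also appear. Taylor~\cite{Taylor} cuts the vertex set into arbitrary pieces of size about $k/2$ and tries each piece. Bounding the entries in a block of a sorted vector by the average of the preceding block is a standard device in compressed sensing~\cite{CRT}. What we add is the square-root estimate of Lemma~\ref{lem:sqrt} and its repeated application to codegrees, which together replace the D$k$S subroutine.

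\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and proves the square-root estimate. Section~\ref{sec:three} gives the algorithm and proves Theorem~\ref{thm:main}. The extension to higher rank is in Section~\ref{sec:rank}, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries and Notation}\label{sec:prelims}

Throughout, $H=(V,E)$ is a hypergraph with $n$ vertices, so $E$ is a set of nonempty subsets of $V$. Its \emph{rank} is the largest size of a hyperedge. For $X\subseteq V$, let $h(X)$ be the number of hyperedges contained in $X$.

\begin{definition}
An instance of D$k$SH consists of $H$ and an integer $k\le n$. The task is to maximize $h(X)$ over all $X\subseteq V$ with $|X|=k$.
\end{definition}

We fix an optimal set $K$ and put $\OPT=h(K)$. It is enough to output at most $k$ vertices, since adding vertices cannot decrease $h$.

\subsection{Blocks}

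Fix an integer $\ell$ with $1\le\ell\le k$. Given a function $w\colon V\to\mathbb{R}_{\ge0}$, write $w(X)=\sum_{x\in X}w(x)$. List $V$ in nonincreasing order of $w$, breaking ties in a fixed way, and cut the list into consecutive sets $B_1,\dots,B_{\lceil n/\ell\rceil}$ of size $\ell$ (the last may be smaller). These are the \emph{blocks of $w$}, and $B_1$ is its \emph{top block}. The average of $w$ over a set of at least $\ell$ vertices cannot exceed its average over $B_1$, which gives the following.

\begin{observation}\label{obs:top}
If $|Z|\ge\ell$, then $w(Z)\le(|Z|/\ell)\,w(B_1)$.
\end{observation}

The next lemma is the key estimate. Compared with a plain application of Cauchy--Schwarz, it replaces $|U|$ by the largest number of vertices that $U$ has in one block, up to a factor depending on $k/\ell$.

\begin{lemma}\label{lem:sqrt}
Let $|U|\le k$, and suppose that every block of $w$ contains at most $t$ vertices of $U$. Then
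\[
\sum_{x\in U}\sqrt{w(x)}\le\bigl(1+\sqrt{k/\ell}\,\bigr)\sqrt{t\,w(V)}.
\]
\end{lemma}

\begin{proof}
For $j\ge2$, every $x\in B_j$ has $w(x)\le w(B_{j-1})/\ell$, so $w(U\cap B_j)\le t\,w(B_{j-1})/\ell$. Summing over $j$ gives $w(U\setminus B_1)\le t\,w(V)/\ell$. Now apply Cauchy--Schwarz separately to $U\cap B_1$, which has at most $t$ vertices, and to $U\setminus B_1$, which has at most $k$:
\[
\sum_{x\in U}\sqrt{w(x)}\le\sqrt{t\,w(V)}+\sqrt{k\cdot t\,w(V)/\ell}.\qedhere
\]
\end{proof}

\section{Densest $k$-Subhypergraph in $3$-uniform hypergraphs}\label{sec:three}

In this section $H$ has rank at most $3$. Instances with $k<3$ are solved by enumeration, so assume $k\ge3$. We use blocks of size $\ell=\lfloor k/3\rfloor$, and note that $3\ell\le k\le5\ell$. For $X,Y,Z\subseteq V$ let
\[
e(X,Y,Z)=\bigl|\{(x,y,z)\in X\times Y\times Z:\{x,y,z\}\in E\}\bigr|.
\]
The entries of a triple need not be distinct, and we write $a$ for a singleton argument $\{a\}$. The function $e$ is symmetric, and it is additive over disjoint unions in each argument. Each hyperedge accounts for between one and six triples, so
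\begin{equation}\label{eq:count}
\OPT\le e(K,K,K)\qquad\text{and}\qquad e(X,Y,Z)\le6\,h(X\cup Y\cup Z).
\end{equation}

\subsection{Overview of the Algorithm}

\begin{algorithm}[ht]
\KwData{Hypergraph $H=(V,E)$ of rank at most $3$, parameter $k\ge3$}
$\cB\gets$ the family of all blocks of the functions $e(\cdot,V,V)$, $e(a,\cdot,V)$ and $e(a,b,\cdot)$, over all $a,b\in V$\;
\ForEach{$A,B\in\cB$}{
 $C\gets$ the top block of $e(A,B,\cdot)$\;
 record $A\cup B\cup C$\;
}
Record the union of any $\min\{\ell,|E|\}$ distinct hyperedges\;\label{line:trivial}
\KwRet{a recorded set that contains the most hyperedges}\;
\caption{Block algorithm for Densest $k$-Subhypergraph}\label{alg:main}
\end{algorithm}

Every set recorded by Algorithm~\ref{alg:main} has at most $3\ell\le k$ vertices. As $|\cB|=O(n^3)$, the running time is polynomial. Let $\ALG$ be the number of hyperedges in the returned set. If $|E|\le\ell$, then Line~\ref{line:trivial} finds an optimal solution. We may therefore assume $|E|>\ell$, and then the same line gives
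\begin{equation}\label{eq:trivial}
k\le5\ell\le5\,\ALG.
\end{equation}

For the analysis we split $K$ into two parts. The first is covered by few members of $\cB$, so the algorithm finds a good share of the hyperedges with two vertices in it. The second has few vertices in every member of $\cB$, so by Lemma~\ref{lem:sqrt} few hyperedges of $K$ have two vertices in it. Every triple is of one of these two kinds.

\subsection{An $O(n^{2/3})$-approximation}

We begin with sets that are covered by few blocks.

\begin{lemma}\label{lem:covered}
Suppose that $X$ is covered by at most $\alpha$ members of $\cB$, that $Y$ is covered by at most $\beta$ members of $\cB$, and that $|Z|\ge\ell$. Then $e(X,Y,Z)\le6\alpha\beta\,(|Z|/\ell)\,\ALG$.
\end{lemma}

\begin{proof}
Let $A,B\in\cB$, and let $C$ be the top block of $e(A,B,\cdot)$. By Observation~\ref{obs:top} and~\eqref{eq:count},
\[
e(A,B,Z)\le(|Z|/\ell)\,e(A,B,C)\le6\,(|Z|/\ell)\,\ALG.
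\]
Sum this over all $A$ in the cover of $X$ and all $B$ in the cover of $Y$.
\end{proof}

The lemma also controls the degrees of the vertices of $K$. Let $K_1\in\cB$ be the top block of $e(\cdot,V,V)$. Since $V$ is covered by $\lceil n/\ell\rceil$ members of $\cB$, Observation~\ref{obs:top} and Lemma~\ref{lem:covered} give
\begin{equation}\label{eq:degree}
e(K,V,V)\le5\,e(K_1,V,V)\le30\,\lceil n/\ell\rceil\,(n/\ell)\,\ALG=O(n^2/k^2)\,\ALG.
\end{equation}

Call a set \emph{$t$-scattered} if it has at most $t$ vertices in each member of $\cB$. Here $t>0$ need not be an integer.

\begin{lemma}\label{lem:scattered}
If $U\subseteq K$ is $t$-scattered, then $e(K,U,U)=O(tn/k)\,\ALG$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sqrt} twice, with $1+\sqrt{k/\ell}\le4$. For $a,b\in V$, the function $e(a,b,\cdot)$ takes only the values $0$ and $1$, so
\[
e(a,b,U)=\sum_{x\in U}\sqrt{e(a,b,x)}\le4\sqrt{t\,e(a,b,V)}.
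\]
Summing over $b\in U$ and using the function $e(a,\cdot,V)$, we get
\[
e(a,U,U)\le4\sqrt t\,\sum_{b\in U}\sqrt{e(a,b,V)}\le16\,t\sqrt{e(a,V,V)}.
\]
Finally, sum over $a\in K$. By Cauchy--Schwarz, \eqref{eq:trivial} and~\eqref{eq:degree},
\[
e(K,U,U)\le16\,t\sqrt{k\cdot e(K,V,V)}=O(tn/k)\,\ALG.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=k/n^{1/3}$. Start with $U=K$ and $W=\emptyset$. While some member of $\cB$ contains more than $t$ vertices of $U$, move those vertices from $U$ to $W$. There are at most $k/t$ such steps. At the end, $U$ is $t$-scattered and $W$ is covered by at most $k/t$ members of $\cB$.

Every triple in $K^3$ has two entries in $W$ or two entries in $U$. By~\eqref{eq:count}, the symmetry of $e$, and Lemmas~\ref{lem:covered} and~\ref{lem:scattered},
\[
\OPT\le3\,e(W,W,K)+3\,e(K,U,U)=O\!\left(\frac{k^2}{t^2}+\frac{tn}{k}\right)\ALG=O(n^{2/3})\,\ALG.\qedhere
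\]
\end{proof}

\section{Densest $k$-Subhypergraph in hypergraphs of bounded rank}\label{sec:rank}

Now let $H$ have rank at most $r$, where $r\ge2$ is fixed. Implied constants may depend on $r$. We may assume $k\ge r$, and we set $\ell=\lfloor k/r\rfloor$, so that $r\ell\le k\le2r\ell$. Let $e(X_1,\dots,X_r)$ count the tuples in $X_1\times\dots\times X_r$ whose set of entries is a hyperedge. Each hyperedge accounts for between $1$ and $r^r$ tuples.

The family $\cB$ now consists of the blocks of the functions $e(a_1,\dots,a_j,\cdot,V,\dots,V)$, over all $0\le j<r$ and $a_1,\dots,a_j\in V$. For all $A_1,\dots,A_{r-1}\in\cB$, the algorithm records the union of these sets with the top block of $e(A_1,\dots,A_{r-1},\cdot)$. It also records the union of $\min\{\ell,|E|\}$ distinct hyperedges, and it returns the best recorded set. This takes time $n^{O(r^2)}$. As before, either the output is optimal or $k=O(\ALG)$, and we assume the latter.

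\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] If $X_j$ is covered by at most $\alpha_j$ members of $\cB$ for $1\le j<r$, and $|Z|\ge\ell$, then
\[
e(X_1,\dots,X_{r-1},Z)=O(\alpha_1\cdots\alpha_{r-1}\,|Z|/k)\,\ALG.
\]
\item[(b)] If $U_j\subseteq K$ is $t_j$-scattered for $2\le j\le r$, then
\[
e(K,U_2,\dots,U_r)=O\Bigl(\sqrt{t_2\cdots t_r\,(n/k)^{r-1}}\Bigr)\,\ALG.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:top}, $e(A_1,\dots,A_{r-1},Z)\le r^r(|Z|/\ell)\,\ALG$ for all $A_1,\dots,A_{r-1}\in\cB$. Summing over the covers proves~(a). If $K_1$ is the top block of $e(\cdot,V,\dots,V)$, then Observation~\ref{obs:top} and~(a) give
\[
e(K,V,\dots,V)\le2r\,e(K_1,V,\dots,V)=O\bigl((n/k)^{r-1}\bigr)\,\ALG.
\]
For~(b), write $e(a_1,U_2,\dots,U_r)=\sum_{a_2\in U_2}\cdots\sum_{a_r\in U_r}\sqrt{e(a_1,\dots,a_r)}$ and apply Lemma~\ref{lem:sqrt} to each sum, starting with the innermost. The result is $O\bigl(\sqrt{t_2\cdots t_r\,e(a_1,V,\dots,V)}\bigr)$. By Cauchy--Schwarz, the sum of this over $a_1\in K$ is $O\bigl(\sqrt{t_2\cdots t_r\cdot k\cdot e(K,V,\dots,V)}\bigr)$. Now use the last display and $k=O(\ALG)$.
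\end{proof}

When $r>3$, a tuple need not have $r-1$ entries in the same part of a bipartition of $K$. We therefore split $K$ at all scales.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Start with $U=K$. For $i=0,1,2,\dots$, as long as some member of $\cB$ contains more than $k/2^{i+1}$ vertices of $U$, move those vertices to a set $L_i$. Then $L_i$ is covered by at most $2^{i+1}$ members of $\cB$. It is also $(k/2^i)$-scattered, because $U$ was so at the start of stage $i$. Since $\cB$ covers $V$, the set $U$ is empty after a stage with $k/2^{i+1}<1$. Thus the sets $L_i$ partition $K$, and
\[
\OPT\le r!\sum_{i_1\le\dots\le i_r}e(L_{i_1},\dots,L_{i_r}).
\]
For a term of this sum put $s=i_1+\dots+i_{r-1}$ and $g=i_r-i_1\ge0$, so that $i_2+\dots+i_r=s+g$. Replacing $L_{i_r}$ by $K$ and using Lemma~\ref{lem:rank}(a), or replacing $L_{i_1}$ by $K$ and using Lemma~\ref{lem:rank}(b), we obtain
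\[
e(L_{i_1},\dots,L_{i_r})=O(\ALG)\cdot\min\bigl\{2^s,\;n^{(r-1)/2}\,2^{-(s+g)/2}\bigr\}.
\]
At most $(g+1)^{r-2}$ terms have given values of $s$ and $g$, since these values and the differences $i_j-i_1\in\{0,\dots,g\}$ for $1<j<r$ determine all the indices. Also, $\sum_{s\ge0}\min\{2^s,N2^{-s/2}\}=O(N^{2/3})$ for every $N>0$, as one sees by splitting the sum at $2^s=N^{2/3}$ into two geometric series. Taking $N=n^{(r-1)/2}2^{-g/2}$ gives
\[
\OPT=O(\ALG)\cdot n^{(r-1)/3}\sum_{g\ge0}(g+1)^{r-2}\,2^{-g/3}=O(n^{(r-1)/3})\,\ALG.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

For rank $r$, the log-density framework suggests that the right ratio is about $n^{(r-1)/4}$~\cite{CDKKR}, and matching Sherali--Adams integrality gaps are known~\cite{CM}. For graphs, Theorem~\ref{thm:rank} gives the exponent $1/3$ of~\cite{FKP}, while~\cite{BCCFV} approaches $1/4$ by using longer chains of neighborhoods. Can a richer family $\cB$ bring the exponent close to $(r-1)/4$ for every $r$?

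A second question is whether sorted blocks can also simplify or improve the $\tilde O(n^{2/5})$-approximation of~\cite{CDKKR} for Minimum $p$-Union in $3$-uniform hypergraphs.

\end{document}
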